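\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false,colorlinks=true,
  linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Wang's group is not properly proximal]
{An Elementary Proof That Wang's ICC Kazhdan Group\\
Is Not Properly Proximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang recently found ICC subgroups of $\SL_7(\mathbb Q)$ that have
property $(T)$ and are not properly proximal. We reprove his theorem
without von Neumann algebras or measure equivalence. The required
invariant state is a limit of averages over finite grids in the unit cube.
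\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Boutonnet, Ioana, and Peterson \cite{BIP} defined properly proximal groups
in order to prove rigidity theorems for the von Neumann algebras of groups
such as $\SL_3(\Z)$. They showed that inner amenable groups are never
properly proximal, and asked about the converse. Ishan, Peterson, and Ruth
\cite{IPR} disproved the converse by applying their theorem on
measure-equivalence invariance to an example of Caprace. Ma \cite{Ma}
later enlarged that example to a finitely generated linear group, which
does not have property $(T)$.

An ICC group with property $(T)$ cannot be inner amenable \cite{AW}, and
Peterson asked whether such a group can fail to be properly proximal (see
\cite{Wang} for the history). Wang settled this question with the
following theorem, of which we give a short proof.

\begin{theorem}[{Wang \cite[Theorem~1.1]{Wang}}]\label{thm:main}
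Let $p$ be a prime and $R=\Z[1/p]$. The countable group
\[
\Gamma=
\left\{
\begin{pmatrix}
h&a&z\\
0&k&y\\
0&0&1
\end{pmatrix}
:
\begin{array}{l}
h\in\SL_3(\Z),\quad k\in\SL_3(R),\\
a\in M_3(R),\quad y,z\in R^3
\end{array}
\right\}
\]
has property $(T)$, is ICC, and is not properly proximal.
\end{theorem}

The main assertion is the last one. Wang first shows that
$R^3\rtimes\SL_3(\Z)$ is measure equivalent to a group with infinite
center, and so is not properly proximal by \cite{IPR}. He then transfers
this conclusion to $\Gamma$, using the proper proximality of $\SL_3(\Z)$
and the theory of properly proximal von Neumann algebras and actions of
Ding, Kunnawalkam Elayavalli, and Peterson \cite{DKEP}. We replace all of
these steps with one F{\o}lner-type condition.

\begin{proposition}\label{prop:finite-sets}
Let $\Lambda$ be a countable group and let $F_n\subset\Lambda$ be nonempty
finite sets with $|F_n|\to\infty$. Suppose that for each $g\in\Lambda$
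there are a finite set $T\subset\Lambda$, independent of $n$, and
permutations $\sigma_n$ of $F_n$ such that
\[
gx\in\sigma_n(x)\,T\qquad\text{for all $n$ and all $x\in F_n$.}
\]
Then $\Lambda$ is not properly proximal.
\end{proposition}

In $\Gamma$, the set $F_n$ will be the grid of mesh $p^{-n}$ in $[0,1)^3$,
placed in the corner $z$. A matrix $h\in\SL_3(\Z)$ permutes this grid
modulo $\Z^3$, and the integer parts that arise are bounded independently
of $n$.

Apart from the definitions, the proof of the theorem quotes only a
standard reformulation of proper proximality and the classical fact that
$\SL_3(\Z)$ and $\SL_3(R)$ have property $(T)$. Both are stated at the
start of Section~\ref{sec:proof}.

\medskip
\noindent\textbf{Attribution.}
The group $\Gamma$, the choice of the corner $z$ as the source of the
obstruction, and the ICC argument are due to Wang \cite{Wang}. His group
builds on examples of Cornulier \cite{Cornulier}, from which he obtains
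property $(T)$. We verify property $(T)$ directly, by Shalom's bounded
generation method \cite{Shalom}. Proposition~\ref{prop:finite-sets} adapts
the argument for inner amenable groups in \cite[Proposition~4.11]{BIP},
which corresponds to taking $\sigma_n(x)=gxg^{-1}$ and $T=\{g\}$. The cube
$[0,1)^3$ is implicit, as a fundamental domain, in the measure equivalence
used in \cite{Wang}. What this note adds is the direct construction of the
invariant state from the grids.

\section{Proof of the main theorem}\label{sec:proof}

For a countably infinite group $\Lambda$, put
\[
\bS(\Lambda)=\{f\in\ell^\infty(\Lambda):
f(\,\cdot\,t)-f\in c_0(\Lambda)\text{ for every }t\in\Lambda\}.
\]
This unital C$^*$-algebra contains $c_0(\Lambda)$ and is preserved by left
translations. By \cite[Theorem~4.3(iii)]{BIP}, the group $\Lambda$ is
properly proximal if and only if $\bS(\Lambda)/c_0(\Lambda)$ has no
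left-invariant state; see also \cite[Section~2]{OTY}.

A discrete group has property $(T)$ if each of its unitary representations
with almost invariant vectors has a nonzero invariant vector.
Equivalently, it has a \emph{Kazhdan pair}: a finite subset $Q$ and a
number $\kappa>0$ such that
$\max_{q\in Q}\|\pi(q)\eta-\eta\|\geq\kappa\|\eta\|$ for every vector
$\eta$ in every unitary representation $\pi$ without nonzero invariant
vectors. The groups $\SL_3(\Z)$ and $\SL_3(R)$ have property $(T)$, being
lattices in $\SL_3(\mathbb R)$ and
$\SL_3(\mathbb R)\times\SL_3(\mathbb Q_p)$ respectively
\cite[Theorem~1.4.15 and Section~1.7]{BHV}.

The next lemma is the well-known principle behind \cite{Shalom}. We
include its proof for completeness.

\begin{lemma}\label{lem:bounded}
Let $\Lambda$ be a countable group, and let $S\subset\Lambda$ be the union
of a finite set and finitely many subgroups with property $(T)$. If, for
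some $N$, every element of $\Lambda$ is a product of at most $N$ elements
of $S$, then $\Lambda$ has property $(T)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a unitary representation of $\Lambda$ with unit vectors
$\xi_n$ such that $\|\pi(g)\xi_n-\xi_n\|\to0$ for every $g$. For
$X\subset\Lambda$ put
$\varepsilon_n(X)=\sup_{g\in X}\|\pi(g)\xi_n-\xi_n\|$, which tends to $0$
if $X$ is finite. If $L$ is a subgroup with Kazhdan pair $(Q,\kappa)$, and
$\eta_n$ is the component of $\xi_n$ orthogonal to the $L$-invariant
vectors, then
$\varepsilon_n(L)\leq2\|\eta_n\|\leq2\varepsilon_n(Q)/\kappa\to0$. Hence
$\varepsilon_n(\Lambda)\leq N\varepsilon_n(S)\to0$. Once
$\varepsilon_n(\Lambda)<1$, the closed convex hull of $\pi(\Lambda)\xi_n$
does not contain $0$, and its unique vector of least norm is invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite-sets}]
For $f\in\ell^\infty(\Lambda)$, let $m_n(f)$ be the average of $f$ over
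$F_n$, and let $m(f)$ be the limit of $m_n(f)$ along a fixed free
ultrafilter. Since $|F_n|\to\infty$, the state $m$ vanishes on finitely
supported functions, and hence on $c_0(\Lambda)$.

Fix $f\in\bS(\Lambda)$ and $g\in\Lambda$, and take $T$ and $\sigma_n$ as in
the hypothesis. As $T$ is finite, the function
$d(x)=\max_{t\in T}|f(xt)-f(x)|$ belongs to $c_0(\Lambda)$. For $x\in F_n$
we have
\[
|f(gx)-f(\sigma_n(x))|\leq d(\sigma_n(x)).
\]
Because $\sigma_n$ permutes $F_n$, averaging gives
$|m_n(f(g\,\cdot\,))-m_n(f)|\leq m_n(d)$. Since $m(d)=0$, it follows that
$m(f(g\,\cdot\,))=m(f)$. Thus $m$ induces a left-invariant state on
$\bS(\Lambda)/c_0(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma$ is countable because its matrices have rational
entries. Let $E_{ij}$ denote the $7\times7$ matrix units, and write
$e_{ij}(r)=I_7+rE_{ij}$ for $i\neq j$.

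\smallskip
\emph{Property $(T)$.}
Let $S\subset\Gamma$ consist of the subgroups $\diag(\SL_3(\Z),I_3,1)$ and
$K=\diag(I_3,\SL_3(R),1)$, together with the finitely many matrices
$e_{ij}(\pm1)$ with $i<j$. Take $r\in R$, $i\in\{1,2,3\}$, and
$j\in\{4,5,6\}$, and choose $l\in\{4,5,6\}\setminus\{j\}$. With
$[u,v]=uvu^{-1}v^{-1}$, we have
\begin{gather*}
e_{ij}(r)=[e_{il}(1),e_{lj}(r)],\qquad
e_{j7}(r)=[e_{jl}(r),e_{l7}(1)],\\
e_{i7}(r)=[e_{ij}(1),e_{j7}(r)].
\end{gather*}
Since $e_{lj}(r),e_{jl}(r)\in K$, each of these three matrices is a product
of at most ten elements of $S$. In the factorization
\[
\begin{pmatrix}h&a&z\\0&k&y\\0&0&1\end{pmatrix}
=
\begin{pmatrix}I_3&0&z\\0&I_3&y\\0&0&1\end{pmatrix}
\begin{pmatrix}I_3&ak^{-1}&0\\0&I_3&0\\0&0&1\end{pmatrix}
\begin{pmatrix}h&0&0\\0&k&0\\0&0&1\end{pmatrix},
\]
the first two factors are products of six and nine matrices of these three
types, and the last is a product of two elements of $S$. So
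Lemma~\ref{lem:bounded} applies, with $N=152$.

\smallskip
\emph{The ICC property.}
Let $g\in\Gamma$ have only finitely many conjugates, and let $i\neq j$ both
lie in $\{1,2,3\}$ or both in $\{4,5,6\}$. Some nonzero power of
$e_{ij}(1)$ commutes with $g$, so $gE_{ij}=E_{ij}g$. This identity shows
that the $j$th row of $g$ vanishes off the diagonal and that
$g_{ii}=g_{jj}$. Letting $i$ and $j$ vary, we find that $g$ is diagonal and
that its blocks $h$ and $k$ are scalar. A rational scalar $3\times3$ matrix
of determinant $1$ is the identity, so $g=I_7$.

\smallskip
\emph{Failure of proper proximality.}
For $z\in R^3$ and $n\geq1$, put
\[
w_z=\begin{pmatrix}I_3&0&z\\0&I_3&0\\0&0&1\end{pmatrix},
\qquad
D_n=p^{-n}\Z^3\cap[0,1)^3,
\qquad
F_n=\{w_z:z\in D_n\}.
\]
Then $|F_n|=p^{3n}\to\infty$. Fix $g\in\Gamma$ and let $h\in\SL_3(\Z)$ be
its upper left block. Write $\{v\}$ and $\lfloor v\rfloor$ for the
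coordinatewise fractional and integer parts of $v\in\mathbb R^3$. Matrix
multiplication gives
\[
g\,w_z=w_{hz}\,g=w_{\{hz\}}\cdot w_{\lfloor hz\rfloor}\,g .
\]
The set $D_n$ is a system of representatives for $p^{-n}\Z^3/\Z^3$, on
which $h$ acts as an automorphism. Hence $\sigma_n(w_z)=w_{\{hz\}}$ defines
a permutation of $F_n$. Since $h[0,1)^3$ is bounded, the set
\[
T=\bigl\{w_{\lfloor hv\rfloor}\,g:v\in[0,1)^3\bigr\}\subset\Gamma
\]
is finite, and it does not depend on $n$. We have shown that
$gx\in\sigma_n(x)T$ for all $n$ and all $x\in F_n$. By
Proposition~\ref{prop:finite-sets}, $\Gamma$ is not properly proximal.
\end{proof}

\end{document}
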